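\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\parag}[1]{\vspace{2mm}

\noindent{\bf #1} }

\begin{document}

\title{Local Properties via the Colors at a Single Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fish, Pohoata, and Sheffer proved that, one step below its quadratic threshold, the local properties problem of Erd\H os and Shelah requires $\Omega(n^{2-8/k})$ colors.
We give a short and self-contained proof of this theorem, which also improves the bound to $\Omega(n^{2-1/\lfloor k/6\rfloor})$.
The idea is to fix one vertex and examine the edges whose color appears at that vertex.
The proof uses no energy graph and no even cycle theorem, and has no degenerate cases.
Fixing several vertices improves the bound that the same authors obtained from the third color energy.
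\end{abstract}

\section{Introduction}

Let $f(n,k,\ell)$ be the least number of colors in an edge coloring of $K_n$ such that every $k$ vertices span $\ell$ or more colors.
Estimating this function is the \emph{local properties problem}, which goes back to Erd\H os and Shelah \cite{Erdos75}.
Throughout, $n$ grows and all other parameters are fixed.

Erd\H os and Gy\'arf\'as \cite{EG97} proved the general estimate
\begin{equation} \label{eq:Upper}
f(n,k,\ell) = O\left(n^{\frac{k-2}{\binom{k}{2}-\ell+1}}\right).
\end{equation}
They also located the \emph{quadratic threshold}: the function first has order $n^2$ at $\ell=\binom{k}{2}-\lfloor k/2\rfloor+2$.
See \cite{BCD25} for sharper estimates at this value.
For the preceding value of $\ell$ they obtained the lower bound $\Omega(n^{4/3})$, which Pohoata and Sheffer \cite{PS19} raised to $\Omega(n^{3/2})$ by introducing color energy.
Fish, Pohoata, and Sheffer \cite[Theorem 1.2]{FPS20} then showed that the exponent tends to two.
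Specifically, when $k\ge 8$ is a multiple of four,
\begin{equation} \label{eq:FPS}
f\left(n,k,\binom{k}{2}-k/2+1\right) = \Omega\left(n^{2-8/k}\right).
\end{equation}

Their proof passes to an \emph{energy graph}, whose vertices are pairs of vertices of $K_n$.
After pruning this graph, they find a cycle in it using the even cycle theorem \cite{BS74}.
Such a cycle gives two closed walks with the same sequence of colors, and one must then account for the vertices and edges that these walks repeat.
We know of two later proofs of \eqref{eq:FPS}, both part of more general results.
Balogh, English, Heath, and Krueger \cite{BEHK23} handle the degenerate walks with a graph revealing algorithm.
Janzer \cite{Janzer23} avoids them by counting homomorphic cycles, answering a question of Conlon and Tyomkyn \cite{CT21} (see \cite[Section 1.1]{BEHK23} for the deduction of \eqref{eq:FPS}).

Our main purpose is to give a simpler proof, in which degenerate configurations need no attention.
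It leads to a stronger statement.

\begin{theorem} \label{th:Main}
For every even $k\ge 6$,
\[ f\left(n,k,\binom{k}{2}-k/2+1\right) = \Omega\left(n^{2-1/\lfloor k/6\rfloor}\right). \]
\end{theorem}

Theorem \ref{th:Main} contains \eqref{eq:FPS}.
Indeed, $\lfloor k/6\rfloor\ge k/8$ holds for $k=8$ and $k=12$, and for even $k\ge 16$ we have $\lfloor k/6\rfloor\ge (k-4)/6\ge k/8$.
Among the multiples of four, the exponent is strictly better unless $k$ is $8$ or $16$.
For comparison, the upper bound from \eqref{eq:Upper} is $O(n^{2-4/k})$.

With a few more lines, the argument gives a family of bounds.

\begin{theorem} \label{th:Higher}
For integers $h>r\ge 2$, set $L=\lfloor h/(r+1)\rfloor$. Then
\[ f\left(n,rh,\binom{rh}{2}-(r-1)h+1\right) = \Omega\left(n^{\frac{r-1/L}{r-1}}\right). \]
\end{theorem}

For example, taking $r=3$ and $h=8$ gives
\[ f\left(n,24,\binom{24}{2}-15\right) = \Omega\left(n^{5/4}\right). \]
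This improves the bound $\Omega(n^{9/8})$ of \cite[Theorem 1.3]{FPS20}, while \eqref{eq:Upper} gives $O(n^{11/8})$.
More generally, for even $h>2r$, the bound in \cite{BEHK23,Janzer23} is that of Theorem \ref{th:Higher} with $h/(2r)$ in place of $L$.
We do not discuss the results of \cite{FPS20} about sublinear thresholds and difference sets.

\parag{Our approach.}
To prove Theorem \ref{th:Main}, we look for $k/2$ color repetitions on at most $k$ vertices.
Fix a vertex $x$, and let $H_x$ be the graph of the edges that avoid $x$ but whose color appears at $x$.
Any edge of $H_x$ can be turned into a repetition at the cost of one more vertex, namely a neighbor of $x$ in that color.
It thus suffices to find $k/2$ edges of $H_x$ on $k/2-1$ vertices.
If there are few colors then some $H_x$ has many edges, and breadth-first search finds such a subgraph.
Coincidences among the chosen vertices only make the configuration smaller.

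The other ingredients are known.
The bound on monochromatic stars is from \cite{EG97}.
Bounding the sum of the squared sizes of the color classes is the color energy method of \cite{PS19}, where colors shared by several vertices also play a role.
What replaces the energy graph is the graph $H_x$, which has fewer than $n$ vertices.

Section \ref{se:Prelim} proves the one graph lemma that we need.
Theorem \ref{th:Main} is proved in Section \ref{se:One}, and Theorem \ref{th:Higher} in Section \ref{se:Several}.

\section{Preliminaries} \label{se:Prelim}

\parag{Repetitions.}
A set of $a$ edges that uses $b$ colors is said to have $a-b$ \emph{repetitions}.
If such a set has at most $k$ endpoints, then any $k$ vertices that include these endpoints span at most $\binom{k}{2}-(a-b)$ colors.
Thus, when $n\ge k$ and every $k$ vertices span at least $\binom{k}{2}-q+1$ colors, no set of edges on at most $k$ vertices has $q$ repetitions.
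We say that a vertex \emph{sees} a color if it is an endpoint of an edge of that color.

\parag{Extremal Graph Theory.}
The next lemma is a variant of the Moore bound, and is proved by the standard argument of growing a ball.
Up to the constant, it can also be derived from the much harder theorem of Faudree and Simonovits on theta graphs \cite{FS83}.
Theorem \ref{th:Main} uses only the case $t=3$.

\begin{lemma} \label{le:Ball}
Let $h\ge t\ge 2$ be integers and let $L=\lfloor h/t\rfloor$.
A graph with at most $n$ vertices and more than $2hn^{1+1/L}$ edges has a subgraph with $h$ edges and $h-t+2$ vertices.
\end{lemma}
\begin{proof}
Repeatedly delete vertices of degree at most $2hn^{1/L}$.
This cannot remove all of the edges, so we may assume that every degree exceeds $2hn^{1/L}$.

Fix a vertex $v$, and let $B_i$ be the set of vertices at distance at most $i$ from $v$.
Since $|B_0|=1$ and $|B_L|\le n$, some $0\le i<L$ satisfies $|B_{i+1}|\le n^{1/L}|B_i|$.
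The number of edges that meet $B_i$ is larger than $hn^{1/L}|B_i|\ge t|B_{i+1}|$.
Assign each of these edges to its endpoint that is farther from $v$, breaking ties arbitrarily.
Then some $w\in B_{i+1}$ is assigned $t$ edges $wu_1,\ldots,wu_t$.
Each $u_j$ lies in $B_i$ and is no farther from $v$ than $w$ is.

In a breadth-first search tree rooted at $v$, the paths from $v$ to $u_1,\ldots,u_t$ therefore avoid $w$.
Their union is a tree with at most $t(L-1)$ edges.
Adding $wu_1,\ldots,wu_t$ gives a subgraph with $e\le tL\le h$ edges and $e-t+2$ vertices.
Since all degrees exceed $h$, we can attach $h-e$ pendant edges to it, one at a time.
\end{proof}

\section{The colors at one vertex} \label{se:One}

We now prove the main result, which we restate for convenience.
\vspace{2mm}

\noindent {\bf Theorem \ref{th:Main}.}
\emph{For every even $k\ge 6$,}
\[ f\left(n,k,\binom{k}{2}-k/2+1\right) = \Omega\left(n^{2-1/\lfloor k/6\rfloor}\right). \]
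\begin{proof}
Write $k=2h$ and $L=\lfloor h/3\rfloor$.
Take a coloring of $K_n$ with color set $C$ in which no set of edges on at most $k$ vertices has $h$ repetitions.

For a vertex $x$, let $H_x$ be the graph of the edges that do not contain $x$ and whose color is seen by $x$.
We claim that $H_x$ has at most $kn^{1+1/L}$ edges.
Otherwise, Lemma \ref{le:Ball} with $t=3$ gives $h$ edges of $H_x$ on $h-1$ vertices.
Let $p\le h$ be the number of colors on these edges, and for each such color add one edge of that color at $x$.
We now have $h+p$ distinct edges in $p$ colors, on at most $(h-1)+1+p\le k$ vertices.
These are $h$ repetitions, a contradiction.

Let $N$ be the number of pairs $(x,e)$ such that the vertex $x$ sees the color of the edge $e$.
In every such pair, either $e$ belongs to $H_x$ or $e$ contains $x$. Hence,
\begin{equation} \label{eq:NUpper}
N\le n\left(kn^{1+1/L}+n\right)\le (k+1)n^{2+1/L}.
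\end{equation}

A monochromatic star with $h+1$ edges has $h$ repetitions on $h+2\le k$ vertices, so each vertex lies on at most $h$ edges of each color.
Thus, a color $c$ that has $m_c$ edges is seen by at least $2m_c/h$ vertices.
The Cauchy--Schwarz inequality gives
\begin{equation} \label{eq:NLower}
N\ge \frac{2}{h}\sum_{c\in C}m_c^2\ge \frac{2}{h|C|}\binom{n}{2}^2=\frac{n^2(n-1)^2}{k|C|}.
\end{equation}
Comparing \eqref{eq:NUpper} with \eqref{eq:NLower}, we conclude that
\[ |C|\ge \frac{(n-1)^2}{k(k+1)n^{1/L}}. \qedhere \]
\end{proof}

When $k=2h+1\ge 5$ is odd there is room for one more vertex, so we may apply Lemma \ref{le:Ball} with $t=2$ and $L=\lfloor h/2\rfloor$.
The same proof then gives $f\left(n,k,\binom{k}{2}-\lfloor k/2\rfloor+1\right)=\Omega\left(n^{2-1/\lfloor k/4\rfloor}\right)$.

\section{The colors at several vertices} \label{se:Several}

In this section we replace the vertex $x$ with a set of $r-1$ vertices.
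\vspace{2mm}

\noindent {\bf Theorem \ref{th:Higher}.}
\emph{For integers $h>r\ge 2$, set $L=\lfloor h/(r+1)\rfloor$. Then}
\[ f\left(n,rh,\binom{rh}{2}-(r-1)h+1\right) = \Omega\left(n^{\frac{r-1/L}{r-1}}\right). \]
\begin{proof}
Write $s=r-1$ and assume that $n$ is large.
Take a coloring of $K_n$ with color set $C$ in which no set of edges on at most $rh$ vertices has $sh$ repetitions.
Let $m_c$ be the number of edges of color $c$, and let $n_c$ be the number of vertices that see $c$.
A monochromatic star with $sh+1$ edges has $sh$ repetitions on $sh+2\le rh$ vertices.
No such star exists, so $m_c\le sh\cdot n_c/2=O(n)$.

For a set $X$ of $s$ vertices, consider the edges whose color is seen by all of the vertices of $X$.
Discard those that meet $X$ and those that have the color of an edge inside $X$.
Only $O(n)$ edges are discarded, and we denote the remaining graph by $H_X$.

Suppose that $H_X$ has more than $2hn^{1+1/L}$ edges.
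By Lemma \ref{le:Ball} with $t=r+1$, it has a subgraph $F$ with $h$ edges and $h-s$ vertices.
Since every color has $O(n)$ edges, at least $h$ colors appear in $H_X$.
Choose a set $D$ of exactly $h$ of these, including all colors of $F$.
For each $x\in X$ and $c\in D$, add to $F$ an edge of color $c$ at $x$.
The added edges are not in $F$, since $F$ avoids $X$.
They are distinct, since no edge inside $X$ has a color from $D$.
We obtain $h+sh$ edges in $h$ colors, on at most $(h-s)+s+sh=rh$ vertices.
These are $sh$ repetitions, a contradiction.

We now count the pairs $(X,e)$ such that $|X|=s$ and every vertex of $X$ sees the color of $e$.
By the above, each $X$ is in $O(n^{1+1/L})$ pairs, so
\[ \sum_{c\in C}m_c\binom{n_c}{s}=O\left(n^{r+1/L}\right). \]
If $n_c\ge s$ then $\binom{n_c}{s}\ge (n_c/s)^s=\Omega(m_c^s)$.
If $n_c<s$ then $m_c=O(1)$, so such colors contribute $O(n^2)$ to $\sum_c m_c^r$.
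Together with H\"older's inequality, this yields
\[ \frac{\binom{n}{2}^r}{|C|^{r-1}}\le \sum_{c\in C}m_c^r=O\left(n^{r+1/L}\right). \]
That is, $|C|^{r-1}=\Omega(n^{r-1/L})$, as required.
\end{proof}

\end{document}
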